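\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{clm}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal generalized locally compact models for approximate groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

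\begin{document}

\begin{abstract}
We find the optimal constants in the existence theorem for generalized definable locally compact models, proved by Hrushovski and again by Krupi\'nski and Pillay. Every definable approximate subgroup $X$ has a model $f$ which is definable in the ordinary sense and whose error set $C$ satisfies $f^{-1}[UC]\subseteq X^2$ for some neighborhood $U$ of the identity. The exponent $2$ cannot be lowered. The best earlier bound was $f^{-1}[C]\subseteq X^{12}$, with a weakened form of definability. For the canonical map to the Hausdorff quotient of the Ellis group, we construct an error set with $f^{-1}[UC^n]\subseteq X^{2n+4}$ for all $n\geq 0$. The universal cover of $\SL_2(\R)$ shows that this is sharp for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

Call a subset $X$ of a group \emph{symmetric} if it contains the identity and is closed under inverses. Following Tao \cite{Tao}, a symmetric set $X$ is an \emph{approximate subgroup} if finitely many left translates of $X$ cover $X^2$. The basic examples are preimages of compact symmetric neighborhoods of the identity under homomorphisms to locally compact groups. Hrushovski \cite{Hru1} showed that every pseudofinite approximate subgroup is commensurable with such a preimage, and this was the starting point for the classification of finite approximate subgroups \cite{BGT}. Massicot and Wagner \cite{MW} treated the definably amenable case. In both results the preimage of some neighborhood of the identity lies in $X^4$.

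For a general approximate subgroup no such homomorphism need exist \cite{HKP}. Hrushovski \cite[Theorem 4.2]{Hru2} proved that there is always a \emph{generalized definable locally compact model}. This is a map $f\colon\langle X\rangle\to H$ which is multiplicative up to a compact, conjugation-invariant error set $C$; see Definition \ref{def:model}. Such models underlie the structure theory of approximate lattices \cite{Hru2,Mac}. Two numbers measure their quality. One is the power of $X$ needed to contain the preimage of $C$, or of a neighborhood of $C$. The other is the loss of definability: preimages of compact sets $Y,Z$ are only guaranteed to be separated by a definable set when $C^lY\cap C^lZ=\emptyset$. Hrushovski obtained $f^{-1}[C]\subseteq X^{12}$ with $l=2$.

Krupi\'nski and Pillay \cite{KP} constructed a universal model by topological dynamics. Its target, studied further in \cite{Deg}, is the Hausdorff quotient of an Ellis group. Their main theorem gives $l=2$ and, for a suitable neighborhood $U$ of the identity,
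\[
f^{-1}[U]\subseteq X^{14},\qquad f^{-1}[C]\subseteq X^{30},\qquad f^{-1}[UC]\subseteq X^{34}.
\]
They also ask how far their error set can be reduced. To our knowledge, Hrushovski's exponent $12$ has remained the best one known.

We determine the best possible constants, both among all models and for the map of Krupi\'nski and Pillay. Among all models, we prove (Theorem \ref{thm:main}) that one can always have
\[
l=0,\qquad f^{-1}[U]=\{e\},\qquad f^{-1}[UC]\subseteq X^2,
\]
with $H$ second countable, and that $X^2$ cannot be replaced by $X$. The condition $l=0$ is the ordinary notion of a definable map, so definability does not have to be weakened at all. We first replace a given model by a nearby map which is continuous on the space of types. We then add to the target a finite factor which records a coloring of $\langle X\rangle$.

The finite factor is not canonical, so it is a separate problem to find what the Ellis group itself detects. For the map of \cite{KP}, left unchanged, we construct a smaller error set with $l=2$ and
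\[
f^{-1}[UC^n]\subseteq X^{2n+4}\qquad\text{for all } n\geq 0
\]
(Theorem \ref{thm:ellis}). Thus $14,30,34$ become $4,6,6$. The case $n=0$ is a Bogolyubov-type statement with no amenability hypothesis; for abelian groups compare \cite{EK}. For every $n$ there is an example in which no choice of error set gives the exponent $2n+3$ (Theorem \ref{thm:sharp}). We also answer the two questions on smaller error sets from \cite[Subsection 3.3]{KP}, as well as \cite[Question 3.39(2)]{KP}.

The dynamical framework is that of \cite{KP}. Our error set comes from a variant of the classical regionally proximal relation, and the neighborhoods we use are familiar from the theory of the $\tau$-topology \cite{Aus,Gla}. Measuring errors by how far they move types is analogous to the use of the Lascar neighbor relation in \cite{Hru2}. Closed subgroups generated by compact normal sets are studied in \cite[Appendix C]{Hru2}. In \cite[Section 5]{Hru2} one also finds continuous quasimorphisms on a type-definable subgroup of bounded index, a precursor of our result on $l=0$.

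Section \ref{sec:prelim} collects the results we quote. Section \ref{sec:ellis} treats the Ellis group, and Section \ref{sec:main} constructs the optimal model. In Section \ref{sec:sl2} we turn to $\widetilde{\SL_2(\R)}$. There we prove sharpness and lower the exponent in the description of generic sets in \cite[Proposition 5.4]{KP} from $640$ to $6$.

\section{Preliminaries}\label{sec:prelim}

References to \cite{KP} follow the revised version, in which the main theorem is Theorem 3.30.

\subsection{Model theory}

Throughout, $X$ is an approximate subgroup \emph{definable} in a structure $M$: each $X^i$, and the multiplication restricted to each $X^i\times X^i$, is definable with parameters. Any abstract approximate subgroup becomes definable once all relations are named. Put $G:=\langle X\rangle$. Fix an $|M|^+$-saturated $N\succ M$ and a sufficiently saturated and strongly homogeneous $\C\succ N$. Write $\bar X:=X(\C)$ and $\bar G:=\langle\bar X\rangle$. Note that $\bar X^i\cap G=X^i$.

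Let $S_G(M)$ be the space of complete types over $M$ concentrated on some $X^i$. It is a topological disjoint union of Stone spaces. Put
\[
F_1:=\{a^{-1}b: a,b\in\bar G,\ a\equiv_M b\},\qquad F_n:=(F_1)^n.
\]
Each $F_n$ is type-definable over $M$ and contained in $\bar X^{2n}$ \cite[Lemma 3.31]{KP}.

Locally compact groups are Hausdorff. A subset of a group is \emph{normal} if it is invariant under conjugation, and its zeroth power is $\{e\}$.

\begin{definition}[{\cite[Definition 3.1]{KP}}]\label{def:model}
Let $C$ be a compact, normal, symmetric subset of a locally compact group $H$. We write $f\colon G\to H:C$, and call $C$ an \emph{error set} of $f$, if $f(y)^{-1}f(x)^{-1}f(xy)\in C$ for all $x,y\in G$. Such a map is a \emph{generalized definable locally compact model} of $X$ (briefly, a \emph{model}) \emph{with constant $l\geq0$} if:
\begin{enumerate}
\item the preimage of each compact set lies in some $X^i$;
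\item each $f[X^i]$ has compact closure;
\item whenever $Y,Z\subseteq H$ are compact and $C^lY\cap C^lZ=\emptyset$, some definable set contains $f^{-1}[Y]$ and is disjoint from $f^{-1}[Z]$.
\end{enumerate}
\end{definition}

By normality, $C$ also contains the elements $f(xy)f(y)^{-1}f(x)^{-1}$. By (1), the separating set in (3) can be taken inside some $X^i$.

\subsection{Topological dynamics}

Let $E:=S_{G,M}(N)$ be the space of types over $N$ which are finitely satisfiable in $M$ and concentrated on some $X^i$. The types concentrated on $X^i$ form a compact open set $[X^i]$. Let $\tilde F_n$ be the set of types in $E$ whose realizations lie in $F_n$.

Each $t\in E$ has a unique extension over any $B\supseteq N$ which is finitely satisfiable in $M$, its \emph{coheir} over $B$. The product of $t,p\in E$ is $tp:=\tp(ab/N)$, where $b\models p$ and $a$ realizes the coheir of $t$ over $Nb$. Clearly $[X^i][X^j]\subseteq[X^{i+j}]$.

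\begin{remark}\label{rem:coheir}
If $b$ realizes only the restriction $p|_M$, and $a$ realizes the coheir of $t$ over $Nb$, then still $ab\models (tp)|_M$. Indeed, take $b'\models p$. We may assume that $a$ realizes the coheir of $t$ over $Nbb'$, and then $b\equiv_{Ma}b'$ by finite satisfiability.
\end{remark}

\begin{fact}[{\cite[3.5, 3.6, 3.10--3.13, 3.32]{KP}}]\label{fact:semigroup}
$E$ is a semigroup, and $t\mapsto tp$ is continuous for each $p\in E$. The group $G$ embeds densely in $E$ and acts on it from the left by homeomorphisms. Minimal left ideals exist. Each minimal left ideal $\M$ is closed, meets $[X]$, and contains an idempotent. For each idempotent $u\in\M$, the set $u\M$ is a group with identity $u$, and $u\in\tilde F_1\subseteq[X^2]$.
\end{fact}

Fix any such $\M$ and $u$, and put $\Gamma:=u\M$. By minimality, $\M p=\M$ for all $p\in\M$. In particular $\M=\M u$, so $pu=p$ for all $p\in\M$.

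For $A\subseteq\Gamma$, let $\cl_\tau(A)$ be the set of elements of $\Gamma$ of the form $\lim g_ia_i$, where $a_i\in A$, $g_i\in G$ and $g_i\to u$. Limits are taken in $E$ unless stated otherwise. Define $F\colon G\to\Gamma$ by $F(g):=ugu$.

\begin{fact}[{\cite[3.18, 3.20, 3.22, 3.27, 3.29, 3.30]{KP}}]\label{fact:tau}
The operator $\cl_\tau$ defines a topology on $\Gamma$, the $\tau$-topology, with the following properties.
\begin{enumerate}
\item Left and right translations of $\Gamma$ are $\tau$-homeomorphisms.
\item A net in $\Gamma$ which converges to $w\in E$ is $\tau$-convergent to $uw$.
\item A $\tau$-closed set contained in some $[X^i]$ is quasi-compact.
\item The intersection $H(\Gamma)$ of the $\tau$-closures of all $\tau$-neighborhoods of $u$ is a normal subgroup, and $\Gamma/H(\Gamma)$ is a locally compact group.
\item If $\pi\colon\Gamma\to\Gamma/H(\Gamma)$ is the quotient map, then $\pi\circ F$ satisfies items \textup{(1)} and \textup{(2)} of Definition \ref{def:model}.
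\end{enumerate}
\end{fact}

\subsection{Locally compact groups}

The next two facts are used only in Section \ref{sec:main}.

\begin{fact}\label{fact:lc}
Let $H$ be a compactly generated locally compact group.
\begin{enumerate}
\item There is a compact normal subgroup $K$ such that $H/K$ is second countable \textup{(Kakutani--Kodaira; \cite[Theorem 8.7]{HR})}.
\item The elements whose conjugacy class has compact closure form a closed subgroup \textup{(\cite[Theorem 2.8]{Cor} or \cite[Theorem 1.5]{Los}, building on work of Tits, Trofimov and M\"oller)}.
\end{enumerate}
\end{fact}

\begin{fact}[Michael \cite{Mic}]\label{fact:michael}
Let $S$ be a Stone space and $P$ a completely metrizable space. Let $\Psi$ assign to each $p\in S$ a nonempty closed subset of $P$, so that $\{p:\Psi(p)\cap W\neq\emptyset\}$ is open for each open $W\subseteq P$. Then some continuous $s\colon S\to P$ satisfies $s(p)\in\Psi(p)$ for all $p$.
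\end{fact}

\section{Sharp bounds for the Ellis group}\label{sec:ellis}

In this section $f:=\pi\circ F\colon G\to\Gamma/H(\Gamma)$ is the map of Krupi\'nski and Pillay. Let $\Q\subseteq\M\times\M$ be the closure of
\[
\Q_0:=\{(tp,t'q): t,t'\in E,\ p,q\in\M,\ t|_M=t'|_M,\ up=uq\},
\]
and put
\[
\Sigma:=\{c\in\Gamma:(u,c)\in\Q\},\qquad C:=\pi[\Sigma].
\]

\begin{theorem}\label{thm:ellis}
The map $f$ is a model of $X$ with error set $C$ and constant $l=2$, and $\Sigma\subseteq\tilde F_2$. There is a compact neighborhood $U$ of the identity in $\Gamma/H(\Gamma)$ such that
\[
f^{-1}[UC^n]\subseteq X^{2n+4}\qquad\text{for every } n\geq0.
\]
\end{theorem}

The proof follows Lemma \ref{lem:O}. The idea is to measure $h\in\Gamma$ by how far it moves points of $\M$. We return from $\M$ to $G$ only once, at a cost of $X^4$.

\begin{lemma}\label{lem:invariant}
Let $R\subseteq E\times E$ be closed and invariant under the diagonal left action of $G$. Then $(p,q)\in R$ implies $(tp,tq)\in R$ for all $t\in E$, and $\{h\in\Gamma:(u,h)\in R\}$ is $\tau$-closed.
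\end{lemma}

\begin{proof}
If $g_i\in G$ and $g_i\to t$, then $(g_ip,g_iq)\to(tp,tq)$. This gives the first assertion. For the second, let $h=\lim g_ia_i$ with $g_i\to u$ and $(u,a_i)\in R$. The pairs $(g_iu,g_ia_i)$ lie in $R$ and converge to $(u,h)$.
\end{proof}

Let $Y$ be a subset of some $\bar X^k$, type-definable over $M$. Let $R_Y$ be the set of $(p,q)\in E\times E$ for which there are $a\models p|_M$ and $b\models q|_M$ with $a^{-1}b\in Y$. By homogeneity, either one of $a,b$ may be prescribed. The relation $R_Y$ is $G$-invariant. It is also closed: on each $[X^i]\times[X^i]$ it is the preimage of the projection of a compact set of $2$-types over $M$. So Lemma \ref{lem:invariant} applies to it. Write $R_k:=R_{\bar X^k}$ and
\[
D_k:=\{h\in\Gamma:(u,h)\in R_k\}.
\]

\begin{lemma}\label{lem:D}
Each $D_k$ is $\tau$-closed, $D_kD_m\subseteq D_{k+m}$, and $F^{-1}[D_k]\subseteq X^{k+4}$.
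\end{lemma}

\begin{proof}
Closedness holds by Lemma \ref{lem:invariant}. If $h\in D_k$ and $h'\in D_m$, then $(u,h)\in R_k$ and $(h,hh')\in R_m$. Using the same realization of $h|_M$ in both, we get $(u,hh')\in R_{k+m}$.

Suppose $ugu\in D_k$. The type $ugu$ is realized by $a'ga''$ for some $a',a''\models u$. Choose $a\models u|_M$ with $a^{-1}a'ga''\in\bar X^k$. Both $a^{-1}a'$ and $a''$ lie in $F_1\subseteq\bar X^2$, so $g\in\bar X^{k+4}$.
\end{proof}

\begin{lemma}\label{lem:Sigma}
The relation $\Q$ is invariant under left multiplication by $E$. For $h,h'\in\Gamma$ we have $(h,h')\in\Q$ if and only if $h^{-1}h'\in\Sigma$. The set $\Sigma$ is $\tau$-closed, symmetric and normal.
\end{lemma}

\begin{proof}
The set $\Q_0$ contains $(u,u)$. It is preserved by exchanging the coordinates, by left multiplication by $G$, and by right multiplication by $\Gamma$. These maps are continuous, so they preserve $\Q$. Lemma \ref{lem:invariant} now gives invariance under $E$ and $\tau$-closedness. Left multiplication by $h^{-1}$ and by $h$ proves the equivalence, and symmetry of $\Sigma$ follows. Finally, if $(u,c)\in\Q$ and $h\in\Gamma$, then $(h,ch)\in\Q$, so $h^{-1}ch\in\Sigma$.
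\end{proof}

The next lemma is the main point. It shows that an error and a small perturbation together cost no more than the perturbation alone.

\begin{lemma}\label{lem:key}
Let $r\in\M$ and $h\in\Gamma$, and put $Y:=\{a^{-1}b: a\models r|_M,\ b\models(rh)|_M\}$. Then $(p,qh)\in R_Y$ for every $(p,q)\in\Q$.
\end{lemma}

\begin{proof}
As $R_Y$ is closed and right multiplication by $h$ is continuous, it suffices to treat a pair $(tp,t'q)$ as in the definition of $\Q_0$.

\begin{clm}
For \emph{all} $a\models p|_M$ and $b\models(qh)|_M$ we have $a^{-1}b\in Y$.
\end{clm}

Choose $s\in\M$ with $sp=r$. Since $su=s$ and $up=uq$, also $sq=r$. Let $y$ realize the coheir of $s$ over $Nab$. By Remark \ref{rem:coheir}, $ya\models r|_M$ and $yb\models(rh)|_M$. So $a^{-1}b=(ya)^{-1}(yb)\in Y$, which proves the claim.

Now fix such $a,b$. Let $x$ realize the coheir of $t$ over $Na$, and let $x'$ realize the coheir of $t'$ over $Nb$. Then $xa\models(tp)|_M$ and $x'b\models(t'qh)|_M$. Since $t|_M=t'|_M$, some $\sigma\in\Aut(\C/M)$ sends $x'$ to $x$. Hence $x\sigma(b)\models(t'qh)|_M$. By the claim, $(xa)^{-1}x\sigma(b)=a^{-1}\sigma(b)\in Y$.
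\end{proof}

\begin{lemma}\label{lem:O}
The set $O:=\{h\in\Gamma: r,rh\in[X]\text{ for some }r\in\M\}$ is a $\tau$-open neighborhood of $u$. Moreover, $AH(\Gamma)\subseteq\cl_\tau(A)$ for every $\tau$-open set $A$.
\end{lemma}

\begin{proof}
We have $u\in O$ because $\M$ meets $[X]$. Let $h\in O$ be witnessed by $r$, and suppose $h=\lim g_ia_i$ with $g_i\in G$, $g_i\to u$ and $a_i\in\Gamma$. The set $\{t\in E: tu,th\in[X]\}$ is open and contains $r$, so it contains some $z\in G$. Put $r_i:=zg_iu\in\M$. Then $r_i\to zu$ and $r_ia_i=zg_ia_i\to zh$. So eventually $r_i,r_ia_i\in[X]$, and hence $a_i\in O$. This shows that $\Gamma\setminus O$ is $\tau$-closed.

If $A$ is $\tau$-open and $a\in A$, then $a^{-1}A$ is a $\tau$-neighborhood of $u$. Therefore $H(\Gamma)\subseteq\cl_\tau(a^{-1}A)=a^{-1}\cl_\tau(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ellis}]
Items (1) and (2) of Definition \ref{def:model} hold by Fact \ref{fact:tau}(5). The set $V:=\pi[O]$ is an open neighborhood of the identity. Let $U\subseteq V$ be a compact neighborhood of the identity. We proceed in five steps.

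\smallskip
(1) \emph{$\Sigma\subseteq\tilde F_2$, and $C$ is compact, normal and symmetric.}

Let $c\in\Sigma$. Lemma \ref{lem:key} with $h=u$ gives $a\models u|_M$ and $b\models c|_M$ with $a^{-1}b\in F_1$. Since $a\in F_1$, we get $b\in F_2$. As $F_2$ is invariant over $M$, this gives $c\in\tilde F_2\subseteq[X^4]$. The rest follows from Lemma \ref{lem:Sigma} and Fact \ref{fact:tau}(3).

\smallskip
(2) \emph{$C$ is an error set of $f$.}

Let $x,y\in G$. Taking $t=t'=x$, $p=uyu$ and $q=yu$ shows that $(xuyu,xyu)\in\Q_0$. Multiplying on the left by $u$, we get $(F(x)F(y),F(xy))\in\Q$. By Lemma \ref{lem:Sigma}, $F(y)^{-1}F(x)^{-1}F(xy)\in\Sigma$.

\smallskip
(3) \emph{$f^{-1}[VC^n]\subseteq X^{2n+4}$ for $n\geq1$.}

If $h\in O$ is witnessed by $r$, then the set $Y$ in Lemma \ref{lem:key} lies in $\bar X^2$. So $(u,ch)\in R_2$ for all $c\in\Sigma$; that is, $\Sigma O\subseteq D_2$. The set $\Sigma O$ is $\tau$-open, so Lemmas \ref{lem:O} and \ref{lem:D} give
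\[
\pi^{-1}[CV]=\Sigma OH(\Gamma)\subseteq\cl_\tau(\Sigma O)\subseteq D_2 .
\]
Since $VC^n=C^nV\subseteq(CV)^n$, we obtain $\pi^{-1}[VC^n]\subseteq (D_2)^n\subseteq D_{2n}$. Now apply the last assertion of Lemma \ref{lem:D}.

\smallskip
(4) \emph{$f^{-1}[V]\subseteq X^4$.}

Suppose $f(g)\in V$. Then $F(g)\in OH(\Gamma)\subseteq\cl_\tau(O)$, so the $\tau$-neighborhood $F(g)O$ of $F(g)$ meets $O$. Choose $h\in O$ with $F(g)h=ugh\in O$. There are $r,r'\in\M$ such that $r$, $rh$, $r'$ and $r'ugh=r'gh$ all lie in $[X]$. Let $c\models h$, and let $a,a'$ realize the coheirs of $r,r'$ over $Nc$. Then $a$, $ac$, $a'$ and $a'gc$ lie in $\bar X$. Hence
\[
g=(a')^{-1}\,(a'gc)\,(ac)^{-1}\,a\in\bar X^4 .
\]

\smallskip
(5) \emph{Item \textup{(3)} of Definition \ref{def:model} holds with $l=2$.}

Let $Y,Z$ be compact, and suppose that no definable set separates their preimages. These preimages lie in some $X^i$, so their closures in $S_G(M)$ are compact and must meet. By compactness of $[X^i]$, there are nets $g_j\to t$ in $f^{-1}[Y]$ and $g'_k\to t'$ in $f^{-1}[Z]$ with $t|_M=t'|_M$.

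All $F(g_j)$ and $F(g'_k)$ lie in $[X^{i+4}]$. Passing to subnets, assume that $F(g_j)\to w$ and $F(g_k')\to w'$. By Fact \ref{fact:tau}(2), $\pi(uw)\in Y$ and $\pi(uw')\in Z$.

Each pair $(g_ju,ug_ju)$ lies in $\Q_0$, so $(tu,w)\in\Q$. Likewise $(t'u,w')\in\Q$. Also $(tu,t'u)\in\Q_0$. Multiplying on the left by $u$, we see that consecutive terms of
\[
uw,\quad utu,\quad ut'u,\quad uw'
\]
are $\Q$-related. Therefore $\pi(uw')\in\pi(uw)C^3\subseteq C^3Y$, and so $C^2Y\cap C^2Z\neq\emptyset$.
\end{proof}

\section{The optimal model}\label{sec:main}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Every definable approximate subgroup $X$ has a model $f\colon G\to H:C$ with constant $l=0$ such that $H$ is second countable and, for some compact neighborhood $U$ of the identity,
\[
f^{-1}[U]=\{e\}\qquad\text{and}\qquad f^{-1}[UC]\subseteq X^2.
\]
The exponent is optimal. There is an $X$ for which no model satisfies $f^{-1}[UC]\subseteq X$ for any neighborhood $U$ of the identity, and no model with second countable target satisfies $f^{-1}[C]\subseteq X$.
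\end{theorem}

The proof combines two independent modifications of a given model. Proposition \ref{prop:definable} makes it definable, and Proposition \ref{prop:finite} lowers the exponent.

\begin{lemma}\label{lem:nbhd}
Let $C$ be a compact normal subset of a compactly generated locally compact group $H$, and let $A$ be the closed subgroup generated by $C$. Then the identity has a compact symmetric neighborhood $B$ in $A$ which is normal in $H$.
\end{lemma}

\begin{proof}
Let $W$ be a compact symmetric neighborhood of the identity which generates $H$. Let $B_k$ be the set of $a\in A$ whose $H$-conjugacy class lies in $W^k$. Each $B_k$ is compact, symmetric and normal in $H$. By Fact \ref{fact:lc}(2), the $B_k$ cover $A$. By the Baire category theorem, some $B_k$ has nonempty interior in $A$. Take $B:=B_kB_k$.
\end{proof}

\begin{proposition}\label{prop:definable}
Let $f\colon G\to H:C$ be a model of $X$, with $H$ compactly generated and second countable. There are a compact, normal, symmetric set $B'\subseteq H$ and a continuous map $s\colon S_G(M)\to H$ such that $f'(g):=s(\tp(g/M))$ satisfies
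\[
f'(e)=e\qquad\text{and}\qquad f'(g)\in f(g)B'\quad\text{for all }g\in G.
\]
Consequently, $f'\colon G\to H:(B')^3C$ is a model with constant $0$.
\end{proposition}

\begin{proof}
Let $l$ be a constant for $f$. Take $A$ and $B$ from Lemma \ref{lem:nbhd}, and put $B':=C^{2l+1}B$. Note that $A$ is a normal subgroup. For $p\in S_G(M)$ define
\[
\Phi(p):=\bigcap_D\cl(f[D]),
\]
where $D$ ranges over the definable sets in $p$ which lie in some $X^i$. This set is compact and nonempty, and $\Phi(\tp(g/M))=\{f(g)\}$ for $g\in G$. By compactness, $\Phi$ is upper semicontinuous: if an open set contains $\Phi(p)$, then it contains $\Phi(q)$ for all $q$ near $p$.

\begin{clm}
If $y,z\in\Phi(p)$, then $y^{-1}z\in C^{2l}$.
\end{clm}

Otherwise $y,z$ have compact neighborhoods $Y,Z$ with $C^lY\cap C^lZ=\emptyset$. A definable set separates $f^{-1}[Y]$ from $f^{-1}[Z]$, and $p$ contains either this set or its complement. So $p$ contains a definable $D\subseteq X^i$ such that $f[D]$ misses $Y$ or misses $Z$. This contradicts $y,z\in\cl(f[D])$ and proves the claim.

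Thus $\Psi(p):=\Phi(p)A$ is a single coset of $A$. By upper semicontinuity, $\Psi\colon S_G(M)\to H/A$ is continuous. The quotient map $H\to H/A$ is open and $H$ is completely metrizable. So Fact \ref{fact:michael} applies on each of the Stone spaces making up $S_G(M)$. We obtain a continuous $s_0\colon S_G(M)\to H$ with $s_0(p)^{-1}\Phi(p)\subseteq A$ for all $p$.

Choose an open $W\subseteq H$ containing $e$ with $W\cap A\subseteq B$. For each $p$, pick $a_p\in s_0(p)^{-1}\Phi(p)$. By the claim, the compact set $a_p^{-1}s_0(p)^{-1}\Phi(p)$ lies in the open set $C^{2l}W$. Since $s_0$ is continuous and $\Phi$ is upper semicontinuous, for all $q$ in some compact open neighborhood of $p$ we have
\[
a_p^{-1}s_0(q)^{-1}\Phi(q)\subseteq C^{2l}W\cap A\subseteq C^{2l}B .
\]
Refine these neighborhoods to a partition of $S_G(M)$ into compact open sets. This gives a locally constant map $a\colon S_G(M)\to A$ such that $s(q):=s_0(q)a(q)$ satisfies $\Phi(q)\subseteq s(q)B'$ for all $q$. Hence $f'(g)\in f(g)B'$. The point $\tp(e/M)$ is isolated and $f(e)\in C\subseteq B'$, so we may redefine $s$ to be $e$ there.

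As $B'$ is normal and symmetric, $(B')^3C$ is an error set of $f'$. Items (1) and (2) of Definition \ref{def:model} pass from $f$ to $f'$. Finally, let $Y,Z$ be disjoint compact sets, and choose $i$ so that $X^i$ contains their preimages under $f'$. The sets $s^{-1}[Y]$ and $s^{-1}[Z]$ have disjoint closed traces on the Stone space of $X^i$. So a definable set separates these preimages.
\end{proof}

Call a map from $G$ to a finite set \emph{locally definable} if each of its fibers meets each $X^i$ in a definable set.

\begin{lemma}\label{lem:coloring}
Let $m\geq2$ and $\Delta:=X^m\setminus X^2$. There are a finite set $I$ and a locally definable map $\kappa\colon G\to I$ such that:
\begin{enumerate}
\item $\Delta$ is a union of fibers of $\kappa$;
\item if $\kappa(a)=\kappa(b)$, then $a^{-1}b\notin\Delta$ and $ab^{-1}\notin\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $X^2\subseteq TX$ with $|T|=k$ finite. Discarding translates which miss $X^2$, we may assume $T\subseteq X^3$. By induction, $X^i\subseteq T^{i-1}X$ for $i\geq1$.

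Let $D\subseteq G$ be maximal such that $d^{-1}d'\notin X^2$ for all distinct $d,d'\in D$. Then $G=DX^2$, so $G=\Lambda X$ for $\Lambda:=DT$. A left translate of $X$ contains at most one point of $D$, so $|D\cap gX^i|\leq k^{i-1}$. Therefore
\[
|\Lambda\cap gX^i|\leq k\,|D\cap gX^{i+3}|\leq k^{i+3}\qquad(g\in G,\ i\geq1).
\]
In particular $\Lambda$ is countable. Enumerate it, and let $\nu(a)$ be the first $\lambda\in\Lambda$ with $a\in\lambda X$. For $a\in X^i$, only the finitely many $\lambda\in\Lambda\cap X^{i+1}$ can occur. So the restriction of $\nu$ to $X^i$ has finite range and definable fibers.

Join distinct $\lambda,\lambda'\in\Lambda$ by an edge if $\lambda^{-1}\lambda'\in X^{m+2}$. All degrees in this graph are less than $k^{m+5}$, so it has a proper coloring $\gamma$ with finitely many colors. Suppose $\gamma(\nu(a))=\gamma(\nu(b))$ and $a^{-1}b\in X^m$. Then $\nu(a)^{-1}\nu(b)\in X^{m+2}$, so $\nu(a)=\nu(b)$, and hence $a^{-1}b\in X^2$. It follows that
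\[
\kappa(a):=\bigl(\gamma(\nu(a)),\ \gamma(\nu(a^{-1})),\ \mathbf 1_\Delta(a)\bigr)
\]
has the required properties.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $f\colon G\to H:C$ be a model of $X$ with constant $l$ and with $f(e)=e$. Let $U$ be a compact neighborhood of the identity in $H$. There are a finite abelian group $J$, a symmetric set $S\subseteq J$ and a map $\chi\colon G\to J$ such that
\[
f':=(f,\chi)\colon G\to H\times J: C\times S
\]
is a model with constant $l$. Moreover, for $U':=U\times\{0\}$ and $C':=C\times S$,
\[
(f')^{-1}[U']=\{e\}\qquad\text{and}\qquad (f')^{-1}[U'C']\subseteq X^2 .
\]
\end{proposition}

\begin{proof}
Choose $m\geq2$ with $f^{-1}[UC]\subseteq X^m$, and take $\Delta$ and $\kappa\colon G\to I$ from Lemma \ref{lem:coloring}. Let $J:=(\Z/5\Z)^I$, with standard basis $(v_i)_{i\in I}$. Put $\chi(e):=0$ and $\chi(a):=v_{\kappa(a)}$ for $a\neq e$. Let
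\[
S:=\{\pm(\chi(ab)-\chi(a)-\chi(b)):a,b\in G\}.
\]

\begin{clm}
If $g\in\Delta$, then $\chi(g)\notin S$.
\end{clm}

Suppose $v_{\kappa(g)}=\pm(\chi(ab)-\chi(a)-\chi(b))$. Neither $a$ nor $b$ is $e$, since otherwise the right side vanishes. If $ab=e$, then the coordinates of the right side sum to $\pm2$, which is not $1$ modulo $5$. So $ab\neq e$, and the sum of coordinates forces the minus sign:
\[
v_{\kappa(g)}+v_{\kappa(ab)}=v_{\kappa(a)}+v_{\kappa(b)} .
\]
There are two cases. If $\kappa(b)=\kappa(g)$ and $\kappa(ab)=\kappa(a)$, then $a^{-1}(ab)=b\in\Delta$ by Lemma \ref{lem:coloring}(1). If $\kappa(a)=\kappa(g)$ and $\kappa(ab)=\kappa(b)$, then likewise $(ab)b^{-1}=a\in\Delta$. Both contradict Lemma \ref{lem:coloring}(2), and the claim is proved.

If $f'(g)\in U'C'=UC\times S$, then $g\in X^m$ and $\chi(g)\in S$. By the claim, $g\in X^2$. Clearly $(f')^{-1}[U']=\{e\}$. The set $C'$ is a compact, normal, symmetric error set of $f'$, and items (1) and (2) of Definition \ref{def:model} are inherited from $f$.

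For item (3), let $Y,Z\subseteq H\times J$ be compact with $(C')^lY\cap(C')^lZ=\emptyset$. For $v\in J$, let $Y_v,Z_v\subseteq H$ be their slices over $v$. Since $0\in S$, we have $C^lY_v\cap C^lZ_v=\emptyset$. So some definable $D_v$, contained in a power of $X$, contains $f^{-1}[Y_v]$ and misses $f^{-1}[Z_v]$. As $\chi$ is locally definable, $\bigcup_{v\in J}(D_v\cap\chi^{-1}(v))$ is definable. It separates the preimages of $Y$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start with any model $f\colon G\to H:C$, for instance the one from Theorem \ref{thm:ellis}. A compact neighborhood of $\cl(f[X])\cup C$ generates an open subgroup, which contains $f[G]$ because $f[X^i]\subseteq f[X]^iC^{i-1}$. So we may assume that $H$ is compactly generated.

Take $K$ as in Fact \ref{fact:lc}(1). The quotient map $H\to H/K$ is proper. Hence its composition with $f$ is a model with error set $CK/K$ and the same constant. So we may also assume that $H$ is second countable. Now apply Proposition \ref{prop:definable} and then Proposition \ref{prop:finite}. This proves existence.

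For optimality, let $G_0$ be any group of cardinality greater than $2^{\aleph_0}$. Put $G:=G_0\times\Z/2\Z$, $P:=G_0\times\{1\}$ and $X:=\{e\}\cup P$. Then $X$ is an approximate subgroup generating $G$. Let $f\colon G\to H:C$ be any model. For distinct $a,b\in P$ we have
\[
a^{-1}b\notin X\qquad\text{and}\qquad f(a^{-1}b)\in f(a)^{-1}f(b)C .
\]
Since $P$ is infinite and $f[P]$ has compact closure, we can choose $a\neq b$ with $f(a)^{-1}f(b)$ in any given neighborhood $U$ of the identity. So $f^{-1}[UC]\not\subseteq X$. If $H$ is second countable, then $|H|<|P|$ and we can even have $f(a)=f(b)$. So $f^{-1}[C]\not\subseteq X$.
\end{proof}

\subsection{Around the main theorem}

\subsubsection*{Definability over $X$}
Suppose that the sets $X^i$ and the restricted multiplications are $\emptyset$-definable. Then the separating sets in Theorem \ref{thm:main} can be taken definable over $X$, as they are in \cite{Hru2}. To see this, apply the theorem to the structure $M_0$ with universe $G$ whose relations are the $X^i$ and the graphs of the restricted multiplications. The relations and parameters of any one formula live on some $X^j$, outside of which only equality is visible. So, on a given $X^i$, its quantifiers can be restricted to a sufficiently large power of $X$. Hence a subset of $X^i$ definable in $M_0$ is definable in $M$ over $G$, and thus over $X$.

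\subsubsection*{Higher powers of the error set}
Applying Proposition \ref{prop:finite} directly to Theorem \ref{thm:ellis} gives a model with $l=2$ which satisfies both $f^{-1}[UC]\subseteq X^2$ and $f^{-1}[UC^n]\subseteq X^{2n+4}$ for all $n$. For $n\geq2$ we know that $2n+4$ is sharp for the map to the Ellis group, but we have not determined the best exponent among all models.

\begin{question}
Does every definable approximate subgroup have a model such that $f^{-1}[UC^n]\subseteq X^{n+1}$ for some neighborhood $U$ of the identity and all $n\geq1$?
\end{question}

\section{Case study of $\widetilde{\SL_2(\R)}$}\label{sec:sl2}

Let $M$ have the two sorts $(\R,+,\cdot)$ and $(\Z,+)$, and let $G:=\widetilde{\SL_2(\R)}$. We use the definable presentation of $G$ from \cite[Subsection 5.1]{KP}, described geometrically.

Parametrize the rays in $\R^2$ by $t\mapsto\R_{>0}(\cos\pi t,\sin\pi t)$. The action of $A\in\SL_2(\R)$ on rays has a unique lift to an increasing homeomorphism $\tilde A$ of $\R$ with $\tilde A(0)\in[-1,1)$. It commutes with $t\mapsto t+1$. Identify $(A,j)\in\SL_2(\R)\times\Z$ with the map $t\mapsto\tilde A(t)+2j$. Composition is then given by
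\[
(A,j)(A',j')=(AA',\,j+j'+h(A,A')).
\]
Here $h(A,A')=1$ if $\tilde A(0),\tilde A'(0)\geq0$ and $\widetilde{AA'}(0)<0$. If all three signs are the opposite ones, then $h(A,A')=-1$. In all other cases $h(A,A')=0$. If $(c,d)$ is the bottom row of $A$, then $\tilde A(0)\geq0$ exactly when $c>0$, or $c=0$ and $d>0$. So $h$ is the cocycle used in \cite{KP}.

A subset of $G$ is \emph{generic} if finitely many of its left translates cover $G$. The following summarizes the computation in \cite{KP}, which builds on \cite{GPP,Jag}.

\begin{fact}[{\cite[Subsection 5.1, especially 5.7--5.9, 5.12 and the proof of 5.4]{KP}}]\label{fact:sl2}
Every definable, generic, symmetric $X\subseteq G$ generates $G$. There is a choice of $\M$ and $u$, independent of $X$, with the following properties.
\begin{enumerate}
\item $H(\Gamma)$ is trivial and $\Gamma=\{q_0,q_1\}\times\hat\Z$. Here $q_0$ is the type of a matrix with positive entries, and $q_1$ is the type of its negative. The second coordinate records the residues of the $\Z$-coordinate of a realization.
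\item The map $(q_i,j)\mapsto 2j-i$ is a topological isomorphism $\Gamma\to\hat\Z$.
\item $F((A,j))\in\{(q_0,j),(q_1,j)\}$. The first value is taken if the lower left entry of $A$ is positive, and the second if it is negative.
\end{enumerate}
\end{fact}

Fix this $u$, identify $\Gamma$ with $\hat\Z$ by (2), and let $f=F$ be the map of Theorem \ref{thm:ellis}. Then (3) says that
\begin{equation}\label{eq:floor}
f(g)=\lfloor g(0)\rfloor\qquad\text{whenever } g(0)\notin\Z .
\end{equation}
The rotation $\rho\colon t\mapsto t+2/3$ has $f(\rho)=0$ and $f(\rho^2)=1$. So \emph{every error set of $f$ contains $1$}.

\begin{theorem}\label{thm:sharp}
For every $n\geq0$ there is a definable, generic, symmetric $X\subseteq G$ such that $f^{-1}[C^n]\not\subseteq X^{2n+3}$ for every error set $C$ of $f$.
\end{theorem}

\begin{proof}
Put $\delta(g):=g(1/2)-1/2$. Elements of $G$ are increasing and commute with integer translations. So, for integers $i\leq i'$ and $j\leq j'$, if $\delta(g)\in[i,i']$ and $\delta(g')\in[j,j']$, then
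\[
\delta(gg')\in[i+j,\,i'+j']\qquad\text{and}\qquad\delta(g^{-1})\in[-i',-i].
\]
Let $m:=2n+3$ and $L:=2m(m+1)$, and define
\[
P:=\{g\in G:\delta(g)\in[m,m+1]+L\Z\},\qquad X:=\{e\}\cup P\cup P^{-1}.
\]
Membership of $(A,j)$ in $P$ depends on semialgebraic conditions on $A$ and on the residue of $j$ modulo $L/2$. So $X$ is definable. It is generic, because the translates of $P$ by the maps $t\mapsto t+k$, $0\leq k<L$, cover $G$.

Let $g$ be a product, in any order, of $i$ elements of $P$ and $j$ elements of $P^{-1}$, where $i+j\leq 2n+3$. Then $\delta(g)\in x+L\Z$ for some
\[
x\in[(i-j)m-j,\ (i-j)m+i].
\]
In particular $|x|\leq L/2$. Note that $\min(i,j)\leq n+1$. If $i\leq j$, then $x\leq i\leq n+1$. If $i>j$, then $x\geq m-j\geq n+2$. As $L/2\geq n+2$, adding a nonzero multiple of $L$ cannot bring $x$ into $(n+1,n+2)$. Therefore
\[
\delta(g)\notin(n+1,n+2)\qquad\text{for all } g\in X^{2n+3}.
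\]

The group $\SL_2(\R)$ is transitive on positively oriented pairs of rays. So there is $g\in G$ with $g(0)=n+7/8$ and $g(1/2)=n+7/4$. Then $\delta(g)=n+5/4$, so $g\notin X^{2n+3}$. On the other hand, $f(g)=n$ by \eqref{eq:floor}, and $n\in C^n$ because $1\in C$.
\end{proof}

Next we consider the questions in \cite[Subsection 3.3]{KP}. In the general setting, let $C_j$ be the smallest closed, normal, symmetric subset of $\Gamma/H(\Gamma)$ containing $\pi[\tilde F_j\cap\Gamma]$. The error set of \cite{KP} is $C_7$. Krupi\'nski and Pillay ask whether $f$ remains a model with error set $C_3$, and whether even $C_1$ can be used. Their Question 3.39(2) asks whether $(\tilde F_i\cap\Gamma)(\tilde F_j\cap\Gamma)=\tilde F_{i+j}\cap\Gamma$.

\begin{proposition}
For every definable approximate subgroup, $f$ is a model with constant $2$ for each of the error sets $C_2$ and $C_3$. For $\widetilde{\SL_2(\R)}$, the set $C_1$ is not an error set of $f$, and $(\tilde F_1\cap\Gamma)^2\neq\tilde F_2\cap\Gamma$.
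\end{proposition}

\begin{proof}
The sets $C_2\subseteq C_3$ are closed subsets of the compact set $C_7$, and they contain the set $C$ of Theorem \ref{thm:ellis}. This proves the first assertion.

For $\widetilde{\SL_2(\R)}$, the element $1$ lies in every error set. In particular $1\in\Sigma\subseteq\tilde F_2$. So it remains to show that $\tilde F_1\cap\Gamma=\{0\}$.

Fix an even $L\geq4$ and $t\in\{0,1/2\}$. Partition $G$ into $L$ definable sets according to the residue of $\lfloor g(t)-t\rfloor$ modulo $L$. If $a,b$ lie in the same piece, then $g=a^{-1}b$ satisfies the definable condition
\begin{equation}\label{eq:F1}
g(t)-t\in(-1,1)+L\Z .
\end{equation}
Indeed, after multiplying $b$ by a translation in $L\Z$, we have $a(t-1)<b(t)<a(t+1)$. This implication transfers to $\C$. Hence every element of $F_1$ satisfies \eqref{eq:F1}.

Now take an element of $\Gamma=\hat\Z$, and let $k\in\Z$ be congruent to it modulo $L$. By Fact \ref{fact:sl2}(1), its realizations satisfy the definable conditions
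\[
g(0),\ g(1/2)\in(k,k+1/2)+L\Z .
\]
Suppose that this element lies in $\tilde F_1$. Then \eqref{eq:F1} for $t=0$ gives $k\equiv0$ or $-1$ modulo $L$, while for $t=1/2$ it gives $k\equiv0$ or $1$. So $k\equiv0$ modulo $L$. As $L$ was arbitrary, the element is $0$.
\end{proof}

We end with an application to generic sets. It is proved in \cite[Proposition 5.4]{KP} with $X^{640}$ in place of $X^6$.

\begin{corollary}
If $X\subseteq\widetilde{\SL_2(\R)}$ is definable, generic and symmetric, then $\SL_2(\R)\times k\Z\subseteq X^6$ for some integer $k\geq1$.
\end{corollary}

\begin{proof}
Take $U$ and $C$ from Theorem \ref{thm:ellis}, and choose $k$ with $2k\hat\Z\subseteq U$. For $j\in k\Z$, Fact \ref{fact:sl2} gives $f((A,j))\in\{2j,2j-1\}$. Since $0,-1\in C$, we get $(A,j)\in f^{-1}[U+C]\subseteq X^6$.
\end{proof}

\end{document}
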